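\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\mc}{M\raise.45ex\hbox{c}Carthy}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Norm Preserving Extensions in Convex Domains of $\C^2$}
\author{Claude}
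\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all relatively polynomially convex subvarieties $V$ of bounded convex domains $G\subset\C^2$ from which bounded holomorphic functions extend without increase of norm. Either $V$ is a retract of $G$, or, in suitable affine coordinates, $V=\{z\in\D^2: z_1z_2=r\}$ with $0\le r<1$ and $G$ is its convex hull. Nothing is assumed about the regularity of $\partial G$ or of $V$. For these pairs, solvability of the two point extension problem implies isometric extension of all operator-valued functions. In higher dimensions we show that every finitely connected plane domain without punctures is a norm preserving subvariety of some bounded convex domain.
\end{abstract}

\section{Introduction}

Let $G$ be a pseudoconvex domain in $\C^n$ and $V$ an analytic subvariety of $G$. Following \cite{akm22,akm23}, we call $(G,V)$ a \emph{norm preserving pair}, or \emph{np pair}, if each bounded holomorphic function on $V$ is the restriction of a holomorphic function on $G$ with the same supremum norm. It is a \emph{complete np pair} if this holds for functions with values in $B(\mathcal H)$, for all separable Hilbert spaces $\mathcal H$. A holomorphic retract of $G$ gives a complete np pair, by composition with the retraction. The problem of deciding what other pairs exist goes back to Rudin \cite{ru69}.

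If $G$ may be chosen freely, anything can happen: Agler, Kosi\'nski and \mc\ proved that every connected $V$ forms a complete np pair with a suitable pseudoconvex neighborhood \cite{akm23}. For convex $G$ the known results are mostly rigidity theorems. They concern sets $V$ that are \emph{relatively polynomially convex}, meaning that the polynomial hull of $\ov V$ meets $G$ exactly in $V$. Algebraic subvarieties of convex domains have this property. Agler and \mc\ showed that such a set in the bidisc has the extension property only if it is a retract \cite{am03}. Kosi\'nski and \mc\ obtained the same conclusion for strictly convex domains in $\C^2$ \cite{km19}. However, two crossed discs form an np pair with the diamond $\{|z_1|+|z_2|<1\}$ \cite{akm22}, and they are not a retract. Crossed discs had appeared earlier in the symmetrized bidisc, which is not convex \cite{aly19}.

Our main goal is to solve the problem for all bounded convex domains in $\C^2$. For $0\le r<1$, put
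\begin{align*}
A_r&=\{z\in\D^2:\ z_1z_2=r\},\\
\Delta_r&=\{z\in\C^2:\ |z_1-r\bar z_2|+|z_2-r\bar z_1|<1-r^2\}.
\end{align*}
Thus $(\Delta_0,A_0)$ is the diamond with its crossed discs. For $r>0$ the curve $A_r$ is an annulus, and $\Delta_r$ is its convex hull. We write $\rho$ for the pseudo-hyperbolic distance on $\D$, and $c_G(p,q)$ for the supremum of $\rho(f(p),f(q))$ over holomorphic $f:G\to\D$.

\begin{thm}\label{main}
Let $G$ be a bounded convex domain in $\C^2$, and let $V$ be a nonempty, relatively polynomially convex analytic subvariety of $G$. The following are equivalent.

(i) $\rho(P(p),P(q))\le c_G(p,q)$ for all $p,q\in V$ and all polynomials $P$ with $\sup_V|P|<1$.

(ii) $(G,V)$ is an np pair.

(iii) $(G,V)$ is a complete np pair.

(iv) Either $V$ is a retract of $G$, or there are $r\in[0,1)$ and a complex affine automorphism of $\C^2$ that carries $(G,V)$ onto $(\Delta_r,A_r)$.
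\end{thm}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. We prove (i)$\Rightarrow$(iv) in Sections \ref{seclin}--\ref{seccon}, and (iv)$\Rightarrow$(iii) in Section \ref{secann}. Some convexity hypothesis on $V$ is needed; see Remark \ref{grid}.

The theorem says that the rigidity found in \cite{am03,km19} holds in every bounded convex domain in $\C^2$, apart from one explicit family.

\begin{cor}\label{cor}
Let $G\subset\C^2$ be a bounded convex domain that is not affinely equivalent to any $\Delta_r$. For instance, $G$ may be the bidisc, a strictly convex domain, or any convex domain with $C^1$ boundary. If $V$ is a nonempty relatively polynomially convex subset of $G$, and each polynomial restricted to $V$ has a norm preserving extension to $G$, then $V$ is a retract.
\end{cor}

Indeed, as observed in \cite{km19}, such a set is a subvariety: it is the common zero set of the differences between polynomials and their extensions. It satisfies (i), so Theorem \ref{main} applies.

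It was asked in \cite[Question 1.4]{akm23} whether np pairs are complete np pairs, and this was confirmed there for two crossed discs. Theorem \ref{main} confirms it for all relatively polynomially convex subvarieties of bounded convex domains in $\C^2$. Condition (i) is the polynomial form of the notion of a \emph{Carath\'eodory set}, due to Kosi\'nski and Zwonek \cite{kz21}. Kosi\'nski and \mc\ have recently classified the algebraic Carath\'eodory sets in the polydisc, and found that they are totally geodesic \cite{km26}. The annuli $A_r$ contain no complex geodesic at all. As far as we know, the pairs $(\Delta_r,A_r)$ with $r>0$ are new.

Our second result shows that the bound on the topology of $V$ is special to dimension two. It is a convex counterpart, for plane domains, of the existence theorem in \cite{akm22}.

\begin{thm}\label{planar}
Let $D$ be a finitely connected plane domain, none of whose boundary components is a point, and assume $D\ne\C$. Then $D$ is biholomorphic to a relatively polynomially convex submanifold $V$ of a bounded convex domain $G$ in some $\C^N$, such that $(G,V)$ is an np pair.
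\end{thm}

We prove Theorem \ref{planar} in Section \ref{secpl}. By Theorem \ref{main}, $N\ge3$ as soon as $D$ has three boundary components. We do not know whether these pairs can be chosen to be complete np pairs.

In a strictly convex domain, the geodesic through two points of $V$ must lie in $V$ \cite{km19}. Our starting point is a substitute for this fact: if no geodesic in $V$ joins the two points, then their Carath\'eodory extremal depends on a single linear functional (Section \ref{seclin}). A continuum of functionals arises in this way. Comparing nearby ones shows that $\partial G$ contains many segments with prescribed directions (Section \ref{secseg}). These segments give a quadratic operator pencil whose eigenvalues parametrize a part of $V$, and convexity forces the pencil to be $2\times2$ (Section \ref{sectwo}). It is then elementary to see that $V$ is a conic.

\section{Notation}\label{secnot}

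We write $\sigma$ for normalized arc length on $\T$, $\spec$ for the spectrum, $\|\cdot\|_K$ for the supremum norm on $K$, and $z\bullet w=\sum z_jw_j$. Hardy space functions are identified with their nontangential limits. The word countable includes finite. For $c\in\C$, let
\[
\ell_c(z)=z_1+cz_2 .
\]

The real linear map $L(z)=(1-r^2)^{-1}(z_1-r\bar z_2,\ z_2-r\bar z_1)$ sends $\Delta_r$ onto $\Delta_0$. It sends the two boundary circles $\{(\ze,r\bar\ze)\}$ and $\{(r\bar\ze,\ze)\}$, $\ze\in\T$, of $A_r$ onto $\T\times\{0\}$ and $\{0\}\times\T$. So these circles are the extreme points of $\ov{\Delta_r}$. For $c\in\T$, the functional $\ell_c$ is a proper two-to-one map of $A_r$ onto the ellipse $E_c=\{x:|x-cr\bar x|<1-r^2\}$. If $x=\ell_c(z)$, then $x-cr\bar x=(1-r^2)\ell_c(Lz)$. Hence
\begin{equation}\label{ellipses}
\Delta_r=\bigcap_{c\in\T}\ell_c^{-1}(E_c).
\end{equation}

Let $G$ be a bounded convex domain in $\C^N$. Closed $c_G$-balls of radius less than $1$ are compact. A holomorphic map $\vp:\D\to G$ is a \emph{geodesic} if $c_G(\vp(\la),\vp(\la'))=\rho(\la,\la')$ for some $\la\neq\la'$; we use the same word for its range. We need the theorems of Lempert \cite{le81} and Royden--Wong; see \cite[Sec.~8.2]{jp93} and \cite[Sec.~2]{km19}.

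\begin{thm}\label{lrw}
Any two points of $G$ lie on a geodesic. For each geodesic $\vp$ there are $n\in H^1(\D,\C^N)$ and a holomorphic $F:G\to\D$ with $F\circ\vp=\mathrm{id}$ such that $H(\la,z)=n(\la)\bullet(z-\vp(\la))$ satisfies
\[
H(F(z),z)=0\quad\text{and}\quad\re\bar\ze H(\ze,z)<0
\]
for all $z\in G$ and a.e.\ $\ze\in\T$.
\end{thm}

In particular, geodesics are retracts, and they are irreducible subvarieties.

Let $\xi$ map $\D$ conformally onto a bounded convex domain $\Omega$. It is classical \cite{po92} that $\xi$ extends to a homeomorphism of the closures, that $\xi'\in H^1$ and $|\xi'|\ge|\xi'(0)|/4$, and that for a.e.\ $\ze\in\T$
\begin{equation}\label{normal}
\re\frac{x-\xi(\ze)}{\ze\xi'(\ze)}\le0\qquad(x\in\ov\Omega).
\end{equation}
Since $\Omega$ is convex and $(\xi^{-1})'$ is bounded, $\xi^{-1}$ is Lipschitz.

The last tool comes from spectral theory. Part (a) is Vesentini's theorem, and (b) is the scarcity theorem for countable spectra; see \cite{au91,lrrs02}.

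\begin{thm}\label{scarce}
Let $Y$ be a holomorphic map from a plane domain into a Banach algebra.

(a) The spectral radius of $Y(\la)$ is a subharmonic function of $\la$.

(b) If $\spec Y(\la)$ is countable for all $\la$ in a set of positive capacity, then it is countable for all $\la$.
\end{thm}

\section{Linear extremals}\label{seclin}

In Sections \ref{seclin}--\ref{seccon} we assume that $G$ and $V$ satisfy the hypotheses of Theorem \ref{main} and condition (i), and that $V$ is not a point, a geodesic, or all of $G$. Let $K=\ov V$. Its polynomial hull satisfies $\widehat K\subset\ov G$ and $\widehat K\cap G=V$.

An isolated point $p$ of $V$ would be isolated in $\widehat K$. The Oka--Weil theorem would then give polynomials of norm less than $1$ on $V$ that are close to $1$ at $p$ and close to $0$ on the rest of $V$, contrary to (i). So $V$ has pure dimension one.

\begin{defin}
A \emph{sweep} for distinct points $p,q\in V$ is a measurable family $(\mu_\ze)_{\ze\in\T}$ of probability measures on $K$, together with points $\la_p,\la_q\in\D$ with $\rho(\la_p,\la_q)=c_G(p,q)$, such that for every polynomial $P$ the function $\Phi P(\ze)=\int P\,d\mu_\ze$ is in $H^\infty$ and
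\[
\Phi P(\la_p)=P(p),\qquad \Phi P(\la_q)=P(q).
\]
\end{defin}

These properties pass to uniform limits of polynomials on $K$. A sweep may be reparametrized by any automorphism of $\D$. We write $dm=d\mu_\ze(z)\,d\sigma(\ze)$, and $\Phi f(\ze)=\int f(z,\ze)\,d\mu_\ze(z)$ for functions $f$ on $K\times\T$. If $f(z,\la)$ is a polynomial in $z$ with coefficients in $H^\infty$, then $\Phi f\in H^\infty$, and $\Phi f(\la_p)=f(p,\la_p)$, $\Phi f(\la_q)=f(q,\la_q)$.

\begin{lem}
Every pair of distinct points of $V$ has a sweep.
\end{lem}

\begin{proof}
Let $a=c_G(p,q)$. Let $\nu_k(z)$ be the vector of all monomials of degrees $1,\dots,k$, and let $G_k$ be the $1/k$-neighborhood of the convex hull of $\nu_k(K)$. A holomorphic function $G_k\to\D$ is a uniform limit of polynomials on this hull, so (i) gives $c_{G_k}(\nu_k(p),\nu_k(q))\le a$. By Theorem \ref{lrw} there is a holomorphic $\vp_k:\D\to G_k$ with $\vp_k(0)=\nu_k(p)$ and $\vp_k(a)=\nu_k(q)$.

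A polynomial $P$ of degree at most $k$ equals $\alpha\circ\nu_k$ for a unique affine function $\alpha$. Put $\Phi_kP=\alpha\circ\vp_k$. Then $|\Phi_kP|\le\|P\|_K+C_P/k$, with $C_P$ independent of $k$. A subsequence converges to a linear map $\Phi$ from the polynomials to $H^\infty$, with
\[
\Phi1=1,\quad \|\Phi P\|\le\|P\|_K,\quad \Phi P(0)=P(p),\quad \Phi P(a)=P(q).
\]
For a.e.\ $\ze$ the radial limit $P\mapsto\Phi P(\ze)$ exists and is contractive. So the functional $\sum f_j(\ze)P_j(z)\mapsto\int\sum f_j\,\Phi P_j\,d\sigma$, with $f_j\in C(\T)$, is unital and contractive on a subspace of $C(K\times\T)$. It is therefore represented by a probability measure $m$ with marginal $\sigma$. Disintegrating $m$ gives the $\mu_\ze$.
\end{proof}

Given a sweep, let $\vp=(\Phi z_1,\Phi z_2)$. It maps $\D$ into $\ov G$ and takes the value $p$, so it maps into $G$. It is thus a geodesic through $p$ and $q$. Call the sweep \emph{trivial} if $\Phi P=P\circ\vp$ for all $P$; this happens, for instance, if almost every $\mu_\ze$ is a point mass. For a trivial sweep, $\vp(\D)\subset\widehat K\cap G=V$.

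\begin{prop}\label{linear}
Suppose that no geodesic contained in $V$ passes through both $p$ and $q$. Then there is a linear functional $\ell\neq0$, unique up to a scalar, with
\begin{equation}\label{lin}
c_{\ell(G)}(\ell(p),\ell(q))=c_G(p,q).
\end{equation}
For any sweep, $\xi=\ell\circ\vp$ maps $\D$ conformally onto $\ell(G)$, and $\ell=\xi(\ze)$ on $\supp\mu_\ze$ for a.e.\ $\ze$.
\end{prop}

\begin{proof}
Take a sweep with $\la_p=0$, and let $n,F,H$ be as in Theorem \ref{lrw}. For $z\in G$, write
\begin{equation}\label{bp}
H(\la,z)=(F(z)-\la)\bigl(1-\ov{F(z)}\la\bigr)\,\Theta_z(\la),
\end{equation}
as in the Berkson--Porta formula \cite{bp78}. Then $\Theta_z\in H^1$, and on $\T$ it is a positive multiple of $-\bar\ze H(\ze,z)$. So $\re\Theta_z>0$, and $F(z)$ is the only zero of $H(\cdot,z)$.

For $t<1$, the function $F_t(z)=F(p+t(z-p))$ is a uniform limit of polynomials on $\ov G$. As $t\to1$, any limit of the $\Phi F_t$ is a self-map of $\D$ fixing $0$ and $\la_q$, and so is the identity. Hence
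\[
\int|F_t(z)-\ze|^2\,dm\le2-2\re(\Phi F_t)'(0)\to0 .
\]
Along a sequence, then, $F_t(z)\to\ze$ for $m$-a.e.\ $(z,\ze)$. Apply \eqref{bp} at $p+t(z-p)$ and pass to the limit. For $m$-a.e.\ $(z,\ze)$ we get
\[
H(\la,z)=\bar\ze(\ze-\la)^2\,\Theta_{z,\ze}(\la),\qquad\re\Theta_{z,\ze}\ge0 .
\]
The numbers $|\Theta_{z,\ze}(0)|=|H(0,z)|$ are uniformly bounded. By the Herglotz formula, the functions
\[
\beta_t(z,\ze):=\frac{H(t\ze,z)}{(1-t)\ze}=(1-t)\,\Theta_{z,\ze}(t\ze)
\]
are uniformly bounded, and converge $m$-a.e.\ to a real function as $t\to1$. In particular
\begin{equation}\label{tangent}
n(\ze)\bullet(z-\vp(\ze))=0\qquad m\text{-a.e.}
\end{equation}

Let $g_t=\beta_t-\Phi\beta_t$. These functions also converge boundedly to a real function $g$. By \eqref{tangent},
\[
g_t(z,\ze)=d_t(\ze)\bullet(z-\vp(\ze)),\quad\text{where}\quad d_t(\la)=\frac{n(t\la)-n(\la)}{(1-t)\la}\in H^1(\D,\C^2).
\]
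So $\Phi(g_t^2)$ is in $H^{1/2}$, and it vanishes at $0$ because $\vp(0)=p$. Its boundary values are bounded, so it is in $H^\infty$, and $\int g_t^2\,dm=0$. Therefore $\int g^2\,dm=0$, and $g=0$.

For a polynomial $P$, let $M_P=\Phi((z-\vp)P)\in H^\infty(\D,\C^2)$. We have just shown that $d_t\bullet M_P=\Phi(g_tP)$ tends to $0$ in $H^1$. Since $d_t\to-n'$ in $\D$, we get $n'\bullet M_P=0$. Also $n\bullet M_P=0$, by \eqref{tangent}. If $\det(n,n')\not\equiv0$, then $M_P=0$ for all $P$. This says that $\Phi(z_jP)=\vp_j\Phi P$, so the sweep is trivial, contrary to hypothesis.

Hence $\det(n,n')\equiv0$, which means that $H(\la,z)=\kappa(\la)\,\ell(z-\vp(\la))$ for a scalar function $\kappa\not\equiv0$ and a fixed functional $\ell$. Let $\xi=\ell\circ\vp$. From $H(F(z),z)=0$ we get $\ell=\xi\circ F$, so $\xi(\D)=\ell(G)$. If $\xi(\la)=\xi(\la')$, then $H(\la,\vp(\la'))=0$, so $\la=F(\vp(\la'))=\la'$. Thus $\xi$ is conformal and \eqref{lin} holds.

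Finally, let $\ell$ be any functional satisfying \eqref{lin}, and take any sweep. By the Schwarz lemma, $\xi=\ell\circ\vp$ is conformal onto $\ell(G)$. The function $f=\xi^{-1}\circ\ell$ is a uniform limit of polynomials on $\ov G$, and $\Phi f$ fixes $\la_p$ and $\la_q$. So $\int f\,d\mu_\ze=\ze$ a.e. As $|f|\le1$, this forces $\ell=\xi(\ze)$ on $\supp\mu_\ze$. If two independent functionals satisfied \eqref{lin}, almost every $\mu_\ze$ would be a point mass.
\end{proof}

We write $\ell^{p,q}$ for the class of $\ell$ in the projective line of functionals. The left side of \eqref{lin} is continuous in $(\ell,p,q)$, and $\ell^{p,q}$ is the only point where it is maximal. So $\ell^{p,q}$ depends continuously on $(p,q)$.

\section{Segments in the boundary}\label{secseg}

Call a pair $(X,X')$ of irreducible components of $V$ \emph{admissible} if $X\ne X'$, or if $X=X'$ is not a geodesic. Since $V$ is not a geodesic, admissible pairs exist. Fix one. Let $\mathcal P$ be the set of $(p,q)\in X\times X'$ such that $p\neq q$ and both are regular points of $V$. This set is connected. A geodesic in $V$ is a component of $V$, so Proposition \ref{linear} applies to every pair in $\mathcal P$. Let
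\[
\LL=\{\ell^{p,q}:(p,q)\in\mathcal P\}.
\]

\begin{lem}\label{continuum}
$\LL$ is connected and has more than one point. Consequently, the complement in $\LL$ of any countable set is infinite and dense in $\LL$.
\end{lem}

\begin{proof}
Connectedness follows from continuity. Suppose $\LL=\{\ell\}$. Then \eqref{lin} holds for all $p\in X$ and $q\in X'$. Since $c_G$-balls are relatively compact, $\ell:X\to\ell(G)$ is proper, and hence onto. If $p\in X$, $q\in X'$ and $\ell(p)=\ell(q)$, then $p=q$ by \eqref{lin}. So $X'=X$, and $\ell$ maps $X$ bijectively onto $\ell(G)$. Then $X$ is a geodesic, a contradiction.
\end{proof}

Translate so that $0\in G$. With at most one exception, which we ignore, the elements of $\LL$ are represented by functionals $\ell_s$, $s\in\C$. For each of them, choose a pair in $\mathcal P$ that gives it, and a sweep for that pair. Parametrize the sweep so that $\xi(0)=0$ and $\xi'(0)>0$.

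\begin{lem}\label{real}
For all but countably many $\ell\in\LL$, there is a nonzero $v\in\ker\ell$ such that, for a.e.\ $\ze$,
\[
\supp\mu_\ze\ \subset\ \vp(\ze)+\R\,\ze\xi'(\ze)v .
\]
\end{lem}

\begin{proof}
Attach the index $s$ to the objects chosen for $\ell_s$. Let $k_s=1/\xi_s'\in H^\infty$, and
\[
h_s(\ze,\theta)=\max\{\re(\theta z_2):z\in\supp\mu^s_\ze\},\qquad\theta\in\C .
\]
This is positively homogeneous and uniformly Lipschitz in $\theta$.

Let $\ell_s,\ell_t\in\LL$. If $z\in\supp\mu_\ze^t$, then $\xi_t(\ze)+(s-t)z_2=\ell_s(z)$ lies in $\ov{\ell_s(G)}$. By \eqref{normal},
\[
\re\bigl[\bar\ze k_s(\xi_t-\xi_s)\bigr]+h_t\bigl(\ze,(s-t)\bar\ze k_s\bigr)\le0\quad\text{a.e.}
\]
The first term has integral $b-1$, where $b=\xi_t'(0)/\xi_s'(0)>0$. Add the inequality with $s$ and $t$ interchanged. Since $b+b^{-1}\ge2$, we obtain
\begin{equation}\label{mono}
\int\Bigl[h_t\bigl(\ze,(s-t)\bar\ze k_s\bigr)+h_s\bigl(\ze,(t-s)\bar\ze k_t\bigr)\Bigr]d\sigma\le0 .
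\end{equation}

The triples $(s,k_s,h_s)$ form a subset of the separable space $\C\times L^1(\T)\times L^1(\T;C(\T))$, so only countably many of them are isolated. Suppose that $(s,k_s,h_s)$ is the limit of triples with indices $t_j\neq s$. We may assume that $(t_j-s)/|t_j-s|\to\tau\in\T$. Dividing \eqref{mono} by $|t_j-s|$ and passing to the limit gives
\[
\int\bigl[h_s(\ze,-\tau\bar\ze k_s)+h_s(\ze,\tau\bar\ze k_s)\bigr]d\sigma\le0 .
\]
The integrand is the oscillation of $\re(\tau\bar\ze k_sz_2)$ on $\supp\mu_\ze^s$, so this oscillation vanishes a.e. As $\ell_s$ is also constant on the support, and $\vp(\ze)$ is the barycenter, we can take $v=i\bar\tau(-s,1)$.
\end{proof}

The convex body $\ov G$ has only countably many faces of real dimension three. Each lies in a hyperplane on which $\re\ell$ is constant, and this determines $\ell$ up to a scalar. We call $\ell\in\LL$ \emph{generic} if it does not arise in this way and it satisfies the conclusion of Lemma \ref{real}. All but countably many elements of $\LL$ are generic.

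For generic $\ell$, define
\[
Z(\la,w)=\vp(\la)+w\,\xi'(\la)v .
\]
This maps $\D\times\C$ biholomorphically onto $\ell^{-1}(\ell(G))$. Fix a linear functional $\ell^*$ with $\ell^*(v)=1$, and let
\[
u(z,\la)=\ell^*(z-\vp(\la))/\xi'(\la),\qquad W(z,\ze)=\bar\ze\,u(z,\ze).
\]
Then $u$ is a polynomial in $z$ with coefficients in $H^\infty$, it vanishes at $(p,\la_p)$ and $(q,\la_q)$, and $\Phi u=0$. By Lemma \ref{real}, $W$ is real and $z=Z(\ze,u)$, $m$-a.e.

\begin{lem}\label{width}
Let $\ell$ be generic. There is $b_0>0$ with $\Phi(W^2)\ge b_0$ a.e. Moreover $\xi'$ is bounded, and there is $\varepsilon(\ell)>0$ such that $\ov G\cap\ell^{-1}(x)$ has diameter at least $\varepsilon(\ell)$ for every $x\in\partial\ell(G)$.
\end{lem}

\begin{proof}
The function $\Phi(u^2)\in H^\infty$ vanishes at $\la_p$ and $\la_q$, and $\bar\ze^2\Phi(u^2)=\Phi(W^2)\ge0$. Divide it by
\[
(\la-\la_p)(1-\bar\la_p\la)(\la-\la_q)(1-\bar\la_q\la).
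\]
The quotient is in $H^\infty$ and is nonnegative on $\T$, so it is a constant $b$. Thus $\Phi(W^2)=b\,|\ze-\la_p|^2|\ze-\la_q|^2$, and $b>0$ because the sweep is not trivial. This gives $b_0$.

Since $\Phi W=0$, the diameter of $\supp\mu_\ze$ is at least $\sqrt{b_0}\,|\xi'(\ze)|\,|v|$ for a.e.\ $\ze$. As $G$ is bounded and $\xi'\in H^1$, it follows that $\xi'\in H^\infty$. As $|\xi'|$ is bounded below, the last assertion holds for a dense set of $x$. By compactness it holds for all $x$.
\end{proof}

Say that $z$ is \emph{$\ell$-flat} if $\ell(z)\in\partial\ell(G)$ and $z$ is an interior point of a real line segment in $\ov G$ on which $\ell$ is constant.

\begin{lem}\label{flat}
Let $\varepsilon>0$. No point is $\ell$-flat for infinitely many generic $\ell$ with $\varepsilon(\ell)\ge\varepsilon$.
\end{lem}

\begin{proof}
Suppose $z$ is flat for distinct functionals $\ell^1,\ell^2,\dots$ of this kind, with corresponding segments $I_j$. A supporting line of $\ell^j(G)$ at $\ell^j(z)$ pulls back to a supporting hyperplane of $G$. This meets $\ov G$ in a face $\Pi_j$, of real dimension at most two by genericity. The face contains $z$, so it contains all the segments $I_k$. Now $I_1$ and $I_2$ span a real affine plane. Hence every $\Pi_j$ equals the intersection $\Pi$ of this plane with $\ov G$.

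The functional $\ell^j$ is constant on $I_j$ but not on $\Pi$. So $\ell^j(\Pi)$ is a nondegenerate segment in $\partial\ell^j(G)$. Let $x$ be one of its endpoints. Then $\ov G\cap(\ell^j)^{-1}(x)$ is contained in $\Pi_j=\Pi$. It is therefore a side of $\Pi$, parallel to $I_j$, of length at least $\varepsilon$. No two of these sides are parallel, so the bounded convex plane set $\Pi$ has infinite perimeter. This is impossible.
\end{proof}

\section{Two sheets}\label{sectwo}

We now use that $V$ is a relatively polynomially convex curve to show that the measures $\mu_\ze$ have just two atoms. The pencil in the next lemma is familiar from distinguished varieties in the symmetrized bidisc \cite{ps14}, and its derivation is modeled on \cite{am05}.

\begin{lem}\label{pencil}
Let $\ell$ be generic. There are a separable Hilbert space $\E$, a unit vector $e\in\E$, and a $B(\E)$-valued polynomial $Y$ of degree at most two, with the following properties.

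(a) $\bar\ze Y(\ze)$ is self-adjoint for all $\ze\in\T$. For a.e.\ $\ze$ it is unitarily equivalent to multiplication by $W(\cdot,\ze)$ on $L^2(\mu_\ze)$, with $e$ corresponding to $1$.

(b) If $\la\in\D$ and $w\in\spec Y(\la)$, then $Z(\la,w)\in\widehat K$.
\end{lem}

\begin{proof}
Let $\M$ be the closure in $L^2(m)$ of the polynomials in $\ze$ and $u$. Let $S$ and $U$ be multiplication by $\ze$ and $u$ on $\M$, and let $\E=\M\ominus S\M$. The constant $e=1$ is in $\E$, because $\Phi f\in H^\infty$ for each polynomial $f$ in $\ze$ and $u$. Since $u=\ze^2\bar u$, for $f\in\E$ and $g\in\M$ we have
\[
\langle Uf,S^3g\rangle=\langle S^2f,S^3Ug\rangle=0 .
\]
So $U\E\subset\E\oplus S\E\oplus S^2\E$. Hence $\bigoplus_{j\ge0}S^j\E$ is invariant under $S$ and $U$. It contains $1$, so it is all of $\M$. This identifies $\M$ with $H^2(\E)$, and $U$ with multiplication by a polynomial $Y$ of degree at most two.

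The pair $(\ze,W)$ determines $z$, so $\bigcup_j\bar\ze^j\M$ is dense in $L^2(m)$. The identification therefore extends to one of $L^2(m)$ with $L^2(\T;\E)$, under which multiplication by $W$ becomes multiplication by $\bar\ze Y(\ze)$. In particular $\bar\ze Y(\ze)$ is self-adjoint. Comparing Fourier coefficients gives
\[
\langle(\bar\ze Y(\ze))^je,e\rangle=\int W^j\,d\mu_\ze\qquad\text{a.e.}
\]
The functions $\ze^kY(\ze)^je$, with $k\in\mathbb Z$ and $j\ge0$, span a dense subspace of $L^2(\T;\E)$. So $e$ is cyclic for $Y(\ze)$ for a.e.\ $\ze$. This proves (a).

For a polynomial $P$, the function $P(Z(\la,Y(\la)))$ is bounded and holomorphic on $\D$, since $\xi'\in H^\infty$. By (a), its boundary values have norm at most $\|P\|_K$. Now (b) follows from the maximum principle and the spectral mapping theorem.
\end{proof}

The hull $\widehat K$ may contain analytic discs that lie in $\partial G$. The next lemma shows that the pencil sees at most one of them.

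\begin{lem}\label{countable}
Let $\ell$ be generic. Either $Z(\la,w)\in V$ for all $\la\in\D$ and $w\in\spec Y(\la)$, or there is a polynomial $w_0$ such that this holds whenever $w\neq w_0(\la)$. In the second case, $Z(\ze,w_0(\ze))$ is not an atom of $\mu_\ze$ for a.e.\ $\ze$. In both cases, $\spec Y(\la)$ is countable for every $\la\in\C$.
\end{lem}

\begin{proof}
Suppose $\la_0\in\D$, $w\in\spec Y(\la_0)$ and $Z(\la_0,w)\notin V$. This point lies in $\partial G$, so there is a complex affine function $h$ that vanishes there and has $\re h>0$ on $G$. By Lemma \ref{pencil}(b), the operator $\bigl(1+h(Z(\la,Y(\la)))\bigr)^{-1}$ exists for $\la\in\D$. Its spectral radius is at most $1$, with equality at $\la_0$. By Theorem \ref{scarce}(a), equality holds for all $\la\in\D$. So $h(Z(\la,\cdot))$ always has a zero in $\spec Y(\la)$.

Since $\xi(\la_0)\in\ell(G)$, the function $h$ is not a function of $\ell$ alone. So this zero is unique; call it $w_h(\la)$. It is a bounded holomorphic function of $\la$. Its boundary values lie in $\spec Y(\ze)\subset\ze\R$, so it has the form $a+b\la+\bar a\la^2$ with $b$ real.

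\medskip
{\bf Claim.} The polynomial $w_h$ does not depend on $h$.
\medskip

Suppose $\delta=w_h-w_{h'}\not\equiv0$. The function $h'(Z(\la,w_h(\la)))$ has nonnegative real part and is not identically zero, so it has no zeros. Thus $\delta$ has no zeros in $\D$. Given its form, $\delta$ has two zeros on $\T$, counted with multiplicity. On the other hand, $Z(\la,w_h(\la))$ is the point of the line $\{h=0\}$ at which $\ell=\xi(\la)$, so it depends affinely on $\xi(\la)$. The same is true for $h'$. Hence $\delta\,\xi'=\alpha\circ\xi$ for a nonzero affine function $\alpha$. Since $\xi'$ is bounded and $\xi^{-1}$ is Lipschitz, $|\delta(\la)|\ge c\,|\la-\la_1|$ on $\D$ for some $c>0$ and $\la_1\in\ov\D$. This contradiction proves the Claim, and we put $w_0=w_h$.

As $j\to\infty$, the functions $\Phi((1+h)^{-j})$ converge boundedly on $\T$ to $\mu_\ze(\{h=0\})$. Their values at $\la_p$ are $(1+h(p))^{-j}$, which tend to $0$. So $\mu_\ze(\{h=0\})=0$ a.e., which gives the assertion about atoms.

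For all but countably many $\la\in\D$, the line $\{\ell=\xi(\la)\}$ contains no component of $V$, and so meets $V$ in a countable set. For these $\la$ the set $\spec Y(\la)$ is countable. Now apply Theorem \ref{scarce}(b).
\end{proof}

\begin{prop}\label{two}
$\dim\E=2$ for all but countably many generic $\ell$.
\end{prop}

\begin{proof}
By Lemmas \ref{width} and \ref{pencil}, $\dim\E\ge2$. List the components of $V$ as $X_1,X_2,\dots$. Let $\pi_j:\D\to X_j$ be the universal covering map of the normalization of $X_j$, followed by the normalization map. It is a bounded $\C^2$-valued function.

\medskip
{\bf Claim.} If $\dim\E\ge3$, there are an index $j$ and an arc $J\subset\T$ such that the nontangential limit $\pi_j(\ze)$ is $\ell$-flat for a.e.\ $\ze\in J$.
\medskip

The Claim implies the proposition. Indeed, we may shrink each $J$ to an arc with rational arguments at its ends. If uncountably many $\ell$ had $\dim\E\ge3$, then infinitely many would have the same $j$, the same $J$, and a common positive lower bound for $\varepsilon(\ell)$. For a.e.\ $\ze\in J$, the point $\pi_j(\ze)$ would then contradict Lemma \ref{flat}.

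\medskip
{\em Proof of the Claim.} Choose $\ze_0\in\T$ outside the null sets in Lemmas \ref{pencil} and \ref{countable}. The self-adjoint operator $\bar\ze_0Y(\ze_0)$ is cyclic, so its spectrum has at least three points. The spectrum is countable. Removing its largest and smallest points leaves a nonempty countable locally compact set, and this set has an isolated point. That point is a simple eigenvalue, and it corresponds to an atom of $\mu_{\ze_0}$. In particular it differs from $\bar\ze_0w_0(\ze_0)$, if $w_0$ is present.

An isolated simple eigenvalue persists under perturbation. So on a small disc $B$ centered at $\ze_0$ there is a holomorphic function $w(\la)\in\spec Y(\la)$, nowhere equal to $w_0(\la)$, such that $\bar\ze w(\ze)$ lies strictly between the extreme points of $\spec\bar\ze Y(\ze)$ for $\ze\in B\cap\T$. The map
\[
\chi(\la)=Z(\la,w(\la))
\]
sends $B\cap\D$ into $V$, and hence into some $X_j$. For a.e.\ $\ze\in B\cap\T$, its nontangential limit lies strictly between two points of $\supp\mu_\ze$, and so is $\ell$-flat.

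Since $B\cap\D$ is simply connected and $\chi$ is not constant, $\chi=\pi_j\circ\tilde\chi$ for a holomorphic $\tilde\chi:B\cap\D\to\D$. As $\la$ approaches $B\cap\T$, the point $\ell(\chi(\la))=\xi(\la)$ approaches $\partial\ell(G)$, so $|\tilde\chi(\la)|\to1$. By reflection, $\tilde\chi$ extends holomorphically across $B\cap\T$. It maps a neighborhood of some subarc conformally onto a neighborhood of an arc $J\subset\T$. The nontangential limits of $\pi_j$ on $J$ are then nontangential limits of $\chi$, and the Claim follows.
\end{proof}

\section{Conics}\label{seccon}

Call $\ell\in\LL$ \emph{good} if it is generic and $\dim\E=2$. By Lemma \ref{continuum} and Proposition \ref{two}, the good functionals form an infinite dense subset of $\LL$. For $c\in\T$, let $\iota_c$ be the involution $(z_1,z_2)\mapsto(cz_2,\bar cz_1)$ of $A_r$.

\begin{lem}\label{cover}
There are $r\in[0,1)$ and a biholomorphism $\gamma:A_r\to X\cup X'$. For each good $\ell$ we have $\ell(X\cup X')=\ell(G)$, and $\ell\circ\gamma\circ\iota_c=\ell\circ\gamma$ for some $c\in\T$.
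\end{lem}

\begin{proof}
Fix a good $\ell$, and let
\[
C=\{Z(\la,w):\ \la\in\D,\ \det(w-Y(\la))=0\}.
\]
This curve is biholomorphic to $\{(\la,y)\in\D\times\C:y^2=Q(\la)\}$, where $Q=(\tr Y)^2-4\det Y$. On $\T$, the number $\bar\ze^2Q(\ze)$ is the square of the difference of the eigenvalues of $\bar\ze Y(\ze)$. It is at least $b_0$, by Lemma \ref{width}. So the polynomial $Q$ has no zeros on $\T$, and exactly two in $\D$.

If these zeros are distinct, $C$ is a double cover of the disc with two branch points and two boundary circles, so it is an annulus. If they coincide, $C$ consists of two graphs over $\ell(G)$ that cross transversally at one point. In either case $C$ is biholomorphic to some $A_r$, and $\ell(C)=\ell(G)$. Also $\ell|_C$ is invariant under the involution $y\mapsto-y$. In the first case this involution has fixed points, and in the second it exchanges the two discs. Every such involution of $A_r$ is some $\iota_c$.

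It remains to prove that $C=X\cup X'$. For $j\ge1$ we have $\langle Y(\la)^je,e\rangle=\Phi(u^j)(\la)$, which vanishes at $\la_p$. By the Cayley--Hamilton theorem $\det Y(\la_p)=0$, so $p=Z(\la_p,0)\in C$. Likewise $q\in C$. Thus $C$ is a connected curve in $\widehat K\subset\ov G$ that meets $G$. By the maximum principle it lies in $G$, and so in $V$. It is closed in $G$, so it is a union of components of $V$. Since $p$ and $q$ are regular points of $V$, it contains $X$ and $X'$.

If $C$ is an annulus, then $C=X=X'$. Otherwise the two components of $C$ are geodesics, so $X\neq X'$ by admissibility. Again $C=X\cup X'$.
\end{proof}

\begin{lem}
The map $\gamma$ is the restriction of a complex affine automorphism of $\C^2$.
\end{lem}

\begin{proof}
On $A_r$ there is a unique expansion
\[
\gamma(z)=a_0+\sum_{k\ge1}(a_kz_1^k+b_kz_2^k),\qquad a_k,b_k\in\C^2 .
\]
The invariance of $\ell\circ\gamma$ under $\iota_c$ means that $\ell(c^ka_k-b_k)=0$ for all $k\ge1$. Distinct good functionals give distinct values of $c$, because $\gamma$ is injective. So
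\[
\det(c^ka_k-b_k,\ c^ja_j-b_j)=0
\]
for infinitely many $c$, and hence for all $c$. If $j\ne k$, the monomials $c^{j+k},c^k,c^j,1$ are distinct. So each of $a_k,b_k$ is linearly dependent with each of $a_j,b_j$.

The curve $\gamma(A_r)$ does not lie in a complex line, since it would then be a convex slice of $G$. Therefore $(a_k,b_k)\neq0$ for only one index $k$, and the vectors $a_k,b_k$ are independent. Injectivity of $\gamma$ forces $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)$\Rightarrow$(iv)]
Points, geodesics and $G$ itself are retracts, so we may make the standing assumptions of Section \ref{seclin}. Choose affine coordinates in which $\gamma$ is the identity, so that $X\cup X'=A_r$. If $r=0$, we may take $X=\D\times\{0\}$. By Lemma \ref{cover}, each good functional is a multiple of some $\ell_c$ with
\begin{equation}\label{shadow}
c\in\T,\qquad\ell_c(G)=E_c .
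\end{equation}
These conditions are closed, so they hold for every element of $\LL$.

Choose $t\in(\sqrt r,1)$ so that the points
\[
p_\theta=\bigl(te^{i\theta},\ \tfrac rte^{-i\theta}\bigr),\qquad q_\theta=\bigl(\tfrac rte^{i\theta},\ te^{-i\theta}\bigr)
\]
avoid the countable singular set of $V$ for all real $\theta$. Then $(p_\theta,q_\theta)\in\mathcal P$, and $\ell^{p_\theta,q_\theta}$ is represented by $\ell_{c(\theta)}$ for a continuous loop $c(\theta)$ in $\T$. When $c=e^{2i\theta}$ we have $\ell_c(p_\theta)=\ell_c(q_\theta)$, so $c(\theta)\neq e^{2i\theta}$ by \eqref{lin}. The loop therefore has winding number two, and covers $\T$.

Thus \eqref{shadow} holds for every $c\in\T$, and $G\subset\Delta_r$ by \eqref{ellipses}. Conversely, $\ov G$ contains the extreme points of $\ov{\Delta_r}$. So $G=\Delta_r$.

We have shown that, for any admissible pair, $X\cup X'$ is the part in $G$ of the polynomial hull of the set of extreme points of $\ov G$. If $V$ had a component $X''$ different from $X$ and $X'$, then $(X,X'')$ would be admissible, and we would get $X\cup X''=X\cup X'$. This is impossible, so $V=A_r$.
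\end{proof}

\begin{remark}\label{grid}
Relative polynomial convexity cannot be omitted. Let $S$ be a discrete subset of $\D$ with $\|f\|_S=\|f\|_\D$ for all $f\in H^\infty$ \cite{bsz60}. By duality, evaluation at $\la\in\D$ is represented by sequences $a(\la)\in\ell^1(S)$ of norm arbitrarily close to $1$. Let $V=(S\times\D)\cup(\D\times S)$, and let $f$ be bounded and holomorphic on $V$. Then
\[
\sum_{s\in S}a_s(z_1)f(s,z_2)=\sum_{s\in S}a_s(z_2)f(z_1,s),
\]
and this defines a holomorphic extension of $f$ to $\D^2$ with the same norm. So $(\D^2,V)$ is an np pair.
\end{remark}

\section{Annuli}\label{secann}

We use the following description of the extreme Herglotz functions on a multiply connected domain; see \cite{gr78,dm05,ahr08,bg11}.

\begin{thm}\label{herg}
Let $D$ be a bounded plane domain whose boundary consists of disjoint analytic Jordan curves $C_1,\dots,C_d$. Fix $a\in D$, and let $\mathscr H$ be the compact convex set of holomorphic functions $h$ on $D$ with $\re h>0$ and $h(a)=1$. For each $b\in C_1\times\dots\times C_d$ there is exactly one $h_b\in\mathscr H$ such that the boundary measure of $\re h_b$ is carried by $\{b_1,\dots,b_d\}$. The map $b\mapsto h_b$ is continuous, and its range is the set of extreme points of $\mathscr H$. Each function $(h_b-1)/(h_b+1)$ is a proper map of degree $d$ from $D$ onto $\D$.
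\end{thm}

We also use Agler's theorem \cite{ag85}: if a closed annulus is a spectral set for an operator, then it is a complete spectral set. The rest of the next proof is the standard separation and realization argument \cite{amy20,dm05}.

\begin{proof}[Proof of Theorem \ref{main}, (iv)$\Rightarrow$(iii)]
The case of a retract is clear, and $(\Delta_0,A_0)$ is a complete np pair by \cite[Thm.~1.5]{akm23}. Let $r>0$, and identify $A_r$ with $\{r<|z_1|<1\}$.

For $c\in\T$, let $R_c:E_c\to\D$ be the conformal map with $R_c(0)=0$ and $R_c'(0)>0$, and put $\psi_c=R_c\circ\ell_c$. By \eqref{ellipses}, $\psi_c$ maps $\Delta_r$ into $\D$. On the annulus it is a proper map of degree two, and it takes the same value at $b_1$ and $cr/b_1$ when $|b_1|=1$. Given $|b_1|=1$ and $|b_2|=r$, take $c=b_1b_2/r$. The uniqueness in Theorem \ref{herg} shows that
\begin{equation}\label{test}
h_b=\beta\circ\psi_c\quad\text{on }A_r,
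\end{equation}
where $\beta$ is a M\"obius map of $\D$ onto the right half-plane.

Let $f$ be a holomorphic $n\times n$ matrix function on $A_r$ with $\|f\|\le1$, and let $x_1,\dots,x_k$ be distinct points of $A_r$. Let $\mathcal C$ be the cone of finite sums of block matrices
\[
\bigl[(1-\psi_c(x_i)\ov{\psi_c(x_j)})\,\Gamma_{ij}\bigr],\qquad c\in\T,\quad[\Gamma_{ij}]\ge0 .
\]
It is closed, because $\psi_c$ is continuous in $c$ and $\max_{c,i}|\psi_c(x_i)|<1$. It contains all positive semidefinite matrices, by the Schur product theorem.

\medskip
{\bf Claim.} The matrix $N=[I-f(x_i)f(x_j)^*]$ is in $\mathcal C$.
\medskip

If not, there is a Hermitian block matrix $\Lambda$ with $\tr(\Lambda M)\ge0$ for all $M\in\mathcal C$, and $\tr(\Lambda N)<0$. Then $\Lambda\ge0$, and adding a small multiple of the identity we may assume $\Lambda>0$. Give $(\C^n)^k$ the inner product defined by $\Lambda$, and let $T$ act on the $i$th summand as the scalar $x_i$, viewed as a point of the plane annulus. Taking $\Gamma$ of rank one shows that $\|\psi_c(T)\|\le1$ for all $c$.

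By \eqref{test} and the Krein--Milman theorem, $\re h(T)\ge0$ for all $h\in\mathscr H$. So the closed annulus is a spectral set for $T$. The transpose $f^t$ is a pointwise limit of Laurent polynomials of norm at most $1$, namely its Fej\'er means. So $\|f^t(T)\|\le1$, by Agler's theorem. Let $y=(y^1,\dots,y^n)$, where $y^l\in(\C^n)^k$ has every entry equal to the $l$th standard basis vector. Then
\[
\tr(\Lambda N)=\|y\|^2-\|f^t(T)y\|^2\ge0 ,
\]
a contradiction. This proves the Claim.

The lurking isometry argument now gives a finite diagonal matrix $\Psi$, whose entries are among the functions $\psi_c$, and a unitary matrix $\left(\begin{smallmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{smallmatrix}\right)$, such that
\[
U_{11}+U_{12}\Psi(I-U_{22}\Psi)^{-1}U_{21}
\]
agrees with $f$ at $x_1,\dots,x_k$. This function is holomorphic and contractive on all of $\Delta_r$. Let the points $x_i$ run through a dense sequence. Montel's theorem gives a contractive extension of $f$. For $B(\mathcal H)$-valued $f$, extend its finite compressions and pass to a limit in the weak operator topology, as in \cite[Sec.~3]{akm23}.
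\end{proof}

\section{Plane domains}\label{secpl}

The idea here is to extend each extreme function by solving an equation that is affine in the space variable, just as the left inverse is obtained in Theorem \ref{lrw}.

\begin{proof}[Proof of Theorem \ref{planar}]
After a conformal map, $D$ is as in Theorem \ref{herg}. Let $\mathcal F$ be the compact family of functions $(h_b-1)/(h_b+1)$. Each has $d$ zeros, so by Hurwitz's theorem all their zeros lie in one compact subset of $D$. Reflect across $\partial D$. We get $\delta>0$ and a smoothly bounded domain $D'$, obtained by adding a thin collar to $\ov D$, with the following properties. The functions $\psi\in\mathcal F$ are holomorphic and uniformly bounded on a fixed neighborhood of $\ov{D'}$, and
\[
|\psi|>1\ \text{ on }\ov{D'}\setminus\ov D,\qquad|\psi|\ge1+\delta\ \text{ on }\partial D'.
\]

For $\psi\in\mathcal F$ and $|\la|<1+\delta$, let $\omega_\la$ be the monic polynomial of degree $d$ whose roots are the zeros of $\psi-\la$ in $D'$. It depends holomorphically on $\la$. For $f$ holomorphic near $\ov{D'}$, Hermite's formula reads
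\[
f(x)=f_\la(x)+\frac{\omega_\la(x)^2}{2\pi i}\int_{\partial D'}\frac{f(t)\,dt}{\omega_\la(t)^2(t-x)}\qquad(x\in D'),
\]
where $f_\la$ is a polynomial of degree less than $2d$, holomorphic in $\la$. If $|\la|\le1$, the roots of $\omega_\la$ lie in $\ov D$, so $|\omega_\la|$ is bounded below on $\partial D'$. Also $\omega_\la/(\psi-\la)$ is bounded on $D'$, by the maximum principle. So there is a constant $C$, independent of $\psi$ and $f$, such that
\begin{equation}\label{hermite}
|f(x)-f_\la(x)|\le C\,\|f\|_{\partial D'}\,|\psi(x)-\la|^2\qquad(x\in\ov D,\ |\la|\le1).
\end{equation}

Choose a point $a_i$ in each bounded component of $\C\setminus\ov{D'}$. Let $e_1,\dots,e_N$ be the functions $x^j$ and $(x-a_i)^{-j}$ with $1\le j\le k$, and let $E$ be the span of these and the constants. By Runge's theorem and compactness, we can choose $k\ge2d$ so large that every $\psi\in\mathcal F$ is within $1/(4C)$, on $\ov{D'}$, of some $g\in E$.

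Let $\nu=(e_1,\dots,e_N)$, let $V=\nu(D)$, and let $G$ be the interior of the convex hull of $\nu(\ov D)$. A real affine function that is nonnegative on $V$ and vanishes at a point of $V$ is identically zero, by the maximum principle and the linear independence of $1,e_1,\dots,e_N$. So $V\subset G$.

Fix $\psi\in\mathcal F$ and the corresponding $g$, and put $f=\psi-g$. The function $g+f_\la-\la$ belongs to $E$. It therefore equals $H(\la,\nu(\cdot))$, where $H(\la,z)$ is affine in $z\in\C^N$ and holomorphic for $|\la|<1+\delta$. By \eqref{hermite},
\[
|H(\la,\nu(x))-(\psi(x)-\la)|\le\tfrac14|\psi(x)-\la|^2\qquad(x\in\ov D,\ |\la|\le1).
\]
In particular $H(\psi(x),\nu(x))=0$. For $\ze\in\T$ we have $\re\bar\ze(\psi(x)-\ze)\le-\frac12|\psi(x)-\ze|^2$, and so
\[
\re\bar\ze H(\ze,\nu(x))\le-\tfrac14|\psi(x)-\ze|^2 .
\]
Since $H$ is affine in $z$, it follows that $\re\bar\ze H(\ze,z)<0$ for all $z\in G$. By the argument principle, $H(\cdot,z)$ has exactly one zero $F(z)$ in $\D$. The function $F:G\to\D$ is holomorphic, and $F\circ\nu=\psi$.

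Since $|\psi|=1$ on $\partial D$, this shows that $\nu(\partial D)\subset\partial G$. So $\nu$ embeds $D$ properly in $G$. The set $\nu(\ov D)$ is polynomially convex by Runge's theorem, so $V$ is relatively polynomially convex.

Finally, consider the set of those $h\in\mathscr H$ that extend, via $\nu$, to holomorphic functions with positive real part on $G$. It is convex, it is closed by Montel's theorem, and we have shown that it contains every $h_b$. By the Krein--Milman theorem it is all of $\mathscr H$. Composing with M\"obius maps, we conclude that $(G,V)$ is an np pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag85} J. Agler, Rational dilation on an annulus, \emph{Ann. of Math.} 121 (1985), 537--563.

\bibitem{ahr08} J. Agler, J. Harland and B. J. Raphael, Classical function theory, operator dilation theory, and machine computation on multiply-connected domains, \emph{Mem. Amer. Math. Soc.} 191 (2008).

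\bibitem{akm22} J. Agler, \L. Kosi\'nski and J. E. \mc, Norm preserving extensions of holomorphic functions defined on varieties in $\C^n$, arXiv:2204.08517.

\bibitem{akm23} J. Agler, \L. Kosi\'nski and J. E. \mc, Complete norm preserving extensions of holomorphic functions, arXiv:2204.08521.

\bibitem{aly19} J. Agler, Z. Lykova and N. J. Young, Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc, \emph{Mem. Amer. Math. Soc.} 258 (2019).

\bibitem{am03} J. Agler and J. E. \mc, Norm preserving extensions of holomorphic functions from subvarieties of the bidisk, \emph{Ann. of Math.} 157 (2003), 289--312.

\bibitem{am05} J. Agler and J. E. \mc, Distinguished varieties, \emph{Acta Math.} 194 (2005), 133--153.

\bibitem{amy20} J. Agler, J. E. \mc\ and N. J. Young, \emph{Operator Analysis: Hilbert Space Methods in Complex Analysis}, Cambridge University Press, 2020.

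\bibitem{au91} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, 1991.

\bibitem{bg11} J. A. Ball and M. D. Guerra Huam\'an, Convexity analysis and matrix-valued Schur class over finitely connected planar domains, arXiv:1109.3793.

\bibitem{bp78} E. Berkson and H. Porta, Semigroups of analytic functions and composition operators, \emph{Michigan Math. J.} 25 (1978), 101--115.

\bibitem{bsz60} L. Brown, A. Shields and K. Zeller, On absolutely convergent exponential sums, \emph{Trans. Amer. Math. Soc.} 96 (1960), 162--183.

\bibitem{dm05} M. A. Dritschel and S. McCullough, The failure of rational dilation on a triply connected domain, \emph{J. Amer. Math. Soc.} 18 (2005), 873--918.

\bibitem{gr78} H. Grunsky, \emph{Lectures on Theory of Functions in Multiply Connected Domains}, Vandenhoeck \& Ruprecht, 1978.

\bibitem{jp93} M. Jarnicki and P. Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, de Gruyter, 1993.

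\bibitem{km19} \L. Kosi\'nski and J. E. \mc, Norm preserving extensions of bounded holomorphic functions, \emph{Trans. Amer. Math. Soc.} 371 (2019); arXiv:1704.03857.

\bibitem{km26} \L. Kosi\'nski and J. E. \mc, Totally geodesic sets and Carath\'eodory geometry in the polydisk, arXiv:2611.28931.

\bibitem{kz21} \L. Kosi\'nski and W. Zwonek, Extension property and universal sets, \emph{Canad. J. Math.} 73 (2021); arXiv:1906.06607.

\bibitem{le81} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{lrrs02} N. Levenberg, T. J. Ransford, J. Rostand and Z. S\l odkowski, Countability via capacity, \emph{Math. Z.} 242 (2002), 399--406.

\bibitem{ps14} S. Pal and O. M. Shalit, Spectral sets and distinguished varieties in the symmetrized bidisc, \emph{J. Funct. Anal.} 266 (2014), 5779--5800.

\bibitem{po92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

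\bibitem{ru69} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\end{thebibliography}
\end{document}
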